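# Rigorous bounds on the percolation thresholds of 2D Voronoi networks and Delaunay triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The percolation thresholds of the Poisson Voronoi network and its dual Delaunay triangulation are known from simulation, but the published rigorous bounds we could find on the side considered here do not go past 1/2. We prove that $p_c^{\rm site,Vor}>0.614$, $p_c^{\rm bond,Vor}\ge 3/5$ and $p_c^{\rm bond,Del}\le 2/5$. The bond bounds follow from a comparison inequality that needs no symmetry and no bound on coordination numbers: every plane triangulation whose site threshold is at most 1/2 has bond threshold at most 2/5. For periodic triangulations this closes about two thirds of the gap between 1/2 and the value $2\sin(\pi/18)\approx0.3473$ conjectured by Wierman. The conjecture itself remains open.

## I. INTRODUCTION

Take a Poisson process of unit intensity in the plane, and assign to each of its points the polygon of locations nearest to it. The corners and sides of these polygons form the Voronoi network, in which every vertex has three neighbors. Joining generating points whose polygons touch gives the dual network, the Delaunay triangulation.

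These two networks have four percolation thresholds, of which one is known exactly. Bollobás and Riordan [1] proved that $p_c^{\rm site,Del}=1/2$. The others have been studied numerically. After bond estimates by Jerauld et al. [2] and by Hsu and Huang [3], Becker and Ziff [4] obtained
$$
p_c^{\rm site,Vor}=0.71410(2),\qquad p_c^{\rm bond,Vor}=0.666931(5),
$$
and, by duality, $p_c^{\rm bond,Del}=0.333069(5)$. They noted that the last value agrees with Wierman's conjecture that no fully triangulated lattice has a larger bond threshold than the triangular lattice, $2\sin(\pi/18)$. Angel, Benjamini and Horesh [5] asked the same question for triangulations of minimum degree six.

Much less has been proved. Coordination number three forces both Voronoi thresholds to be at least 1/2, and Hammersley's inequality $p_c^{\rm bond}\le p_c^{\rm site}$ [6] gives $p_c^{\rm bond,Del}\le1/2$. Georgakopoulos and Panagiotis [7] proved the bound 1/2 for other broad classes of triangulations. Strict inequalities between site and bond thresholds hold on many graphs [8], but they do not supply useful constants for the present networks.

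In this paper we give explicit bounds well beyond 1/2 for all three unknown thresholds. We deform each model continuously into site percolation on a triangulation, and show that connection probabilities change monotonically along the way.

Comparing pivotal probabilities along such a deformation is the method of Aizenman and Grimmett [9]. Chayes and Schonmann [10] used site-bond percolation as the intermediate model. Adding sites inside faces is a standard device for matching lattices; see, for example, [11]. What is new here is two counting arguments whose constants do not depend on the graph.

Section II proves the comparison inequalities. Section III derives the bounds and compares them with the thresholds of related lattices. Conclusions are given in Section IV. No simulation is used; the decimals in the proofs are values of explicit formulas.

## II. INTERPOLATION TECHNIQUES

### A. Site-bond percolation on a triangulation

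Let $H$ be a finite triangulation of the sphere. Parallel edges are allowed, but each face has three distinct corners. Fix two nonadjacent vertices $a,b$, called *terminals*. A vertex, edge or face is *ordinary* if it contains no terminal.

The terminals and their edges are always open. Ordinary vertices are open with probability $s$ and ordinary edges with probability $p$, all independently. The *open graph* consists of the open vertices and the open edges between them. Let $\tau(s,p)$ be the probability that it connects $a$ to $b$, and put
$$
q=1-p,\qquad m=sp,\qquad D=1+2m-\frac{m^2q}{1-m}.
$$

**Lemma 1.** Suppose that $s\ge1/2$, $p\ge2/5$, $m<1$, and that $0<\mu\le1/3$ satisfies
$$
\frac{1-m}{\mu}+3-\frac2m-p\ge0, \tag{1}
$$
$$
\mu D\le 2mp. \tag{2}
$$
Then $p\,\partial_p\tau\le(1-\mu)\,s\,\partial_s\tau$.

*Proof.* When $a$ and $b$ are connected, call an ordinary vertex or edge a *cut vertex* or *cut edge* if it lies on every open path between them. Let $N_V$ and $N_E$ count these, both being zero if there is no connection. Russo's formula [12] gives
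$$
s\,\partial_s\tau=\mathbb E N_V,\qquad p\,\partial_p\tau=\mathbb E N_E .
$$
With $k=\mu/(1-\mu)\le1/2$, we must show that $\mathbb EN_V\ge(1+k)\mathbb EN_E$.

**Step 1: sides of a cut vertex.** Let $x$ be a cut vertex and $c$ a terminal. Remove $x$ from the open graph. Let $K$ be the component of $c$, and $K'$ the component of the other terminal. The *side* $S_c(x)$ is the set of open edges from $x$ to $K$. Call it *thick* if it has at least two edges.

Every cut vertex has two sides, and every cut edge forms a one-edge side at each of its endpoints. If $M$ is the number of thick sides, then
$$
2N_V\ge 2N_E+M. \tag{3}
$$

An edge whose endpoints are both adjacent to the same terminal is never a cut edge. Both faces containing a cut edge are therefore ordinary. If $n_t$ is the number of cut edges of the face $t$, then
$$
2N_E=\sum_{t\ \rm ordinary}n_t. \tag{4}
$$

**Step 2: distributing the thick sides among the faces.** Set
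$$
\rho=\frac{1-s}{1-m},\qquad \lambda=1-k\rho\in[\tfrac12,1].
$$
A thick side $S=S_c(x)$ makes the following payments to ordinary faces $t=xyz$.

- **R1.** If $S$ consists exactly of the edges $xy,xz$ of $t$, it pays $\lambda$. It pays a bonus $(1-\lambda)/2$ if one of $y,z$ lies on every path in $K$ from the other to $c$.
- **R2.** Suppose $|S|\ge3$ and the edge $xy$ of $t$ is in $S$. It pays $\lambda/2$ if $xy$ is the only edge of $S$ whose far end is joined to $c$ in $K-z$.
- **R3.** Suppose the edge $xy$ of $t$ is in $S$. It pays $(1-\lambda)/2$ if both of the following hold:
  - (i) $z\notin K$, and $z$ lies in $K'$ or is adjacent in $H$ to $K'$;
  - (ii) some edge of $S$ has its far end joined to $c$ in $K-y$.

We claim that each thick side pays at most 1 in total.

At most one edge of $S$ qualifies under R2. Suppose distinct edges $e_1,e_2$ qualify, with vertices $z_1\ne z_2$. A path in $K$ from a third edge $e_3\in S$ to $c$ must contain both vertices; say it meets $z_1$ first. There is a path from $e_2$ to $c$ that avoids $z_2$, and it must contain $z_1$. Splicing the two paths at $z_1$ joins $e_3$ to $c$ in $K-z_2$, a contradiction. Since an edge lies in two faces, R2 pays at most $\lambda$.

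R3 applies at most twice. Let $\Gamma$ be the plane graph formed by $K$, $x$ and $S$. The edges of $S$ divide a small neighborhood of $x$ into sectors. These lie in different faces of $\Gamma$, because any two edges of $S$ lie on a cycle of $\Gamma$. The connected set $K'$ lies in one face of $\Gamma$. By (i), the corner of $t$ at $x$ lies in that same face. This corner thus belongs to one specified sector and borders one of its two bounding edges, which leaves at most two possibilities.

Finally, suppose the bonus in R1 is paid, with $y$ separating $z$ from $c$. Then (ii) fails for the edge $xy$, and (i) fails for the edge $xz$ in the face $t$. So R3 applies at most once. This proves the claim.

Let $c_t$ be the total received by $t$. Then $\sum_tc_t\le M$. By (3) and (4), it suffices to prove
$$
\mathbb Ec_t\ge k\,\mathbb En_t \tag{5}
$$
for each ordinary face.

**Step 3: one triangle.** Fix $t=uvw$, and condition on everything except its three corners and three edges. Remove $u,v,w$ from the open graph, and let $K_a,K_b$ be the components of the terminals. If these coincide, then $n_t=0$, so assume they differ.

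A corner is *$a$-linked* if it has an open edge to $K_a$, and *$b$-linked* if it has one to $K_b$. Two corners are *bridged* if they have open edges to a common component other than $K_a,K_b$, or are joined by an open edge not belonging to $t$.

Up to renaming the corners and exchanging the terminals, $n_t$ can be nonzero only in the six cases of Table I. To see this, suppose first that some corner $w$ is linked to both terminals. A cut edge in $t$ then requires $w$ to be closed, which forces case 6. Otherwise, the $a$-linked and $b$-linked corners form disjoint nonempty sets, of sizes $1,1$ or $2,1$. If every $a$-linked corner is bridged to every $b$-linked corner, the edges of $t$ are never needed. The remaining possibilities are cases 1–5.

**Table I.** Conditional expectations for one face, divided by $s^2p$. In every case $u$ is linked only to $a$, $v$ is linked only to $b$, and $u,v$ are not bridged.

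| Case | The corner $w$ | $\mathbb En_t$ | Lower bound on $\mathbb Ec_t$ |
|---|---|---|---|
| 1 | unlinked, not bridged | $1+2m-3mp$ | $(1+\lambda)mp$ |
| 2 | unlinked, bridged to $u$ only | $1-m+sq$ | $m(1+\lambda+\lambda p)/2$ |
| 3 | unlinked, bridged to $u$ and $v$ | $1-s$ | $\lambda m$ |
| 4 | linked only to $a$, not bridged to $v$ | $2(1-m)$ | $m(q+\lambda p)$ |
| 5 | linked only to $a$, bridged to $v$ | $1-s$ | $\lambda m/2$ |
| 6 | linked to both terminals | $1-s$ | $(1-\lambda)(1-m)$ |

We verify the entries, writing "weight" for probability divided by $s^2p$. In cases 3, 5 and 6, the only possible cut edge of $t$ is $uv$. It is one exactly when $u,v,uv$ are open and $w$ is closed, which has weight $1-s$.

*Case 1.* The edge $uv$ is a cut edge with weight $1-mp$, and each of $uw,vw$ with weight $mq$. When all corners and edges of $t$ are open (weight $mp$), both $S_a(v)$ and $S_b(u)$ pay under R1, with the bonus.

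*Case 2.* The edges $uv$ and $vw$ are cut edges with weights $1-m$ and $sq$. When all corners and $uv,vw$ are open (weight $m$), $S_a(v)$ pays under R1, with the bonus. If $uw$ is also open (weight $mp$), then $S_b(u)$ contains $uv$, $uw$ and the first edge of a bridge. Removing $w$ leaves only $uv$ joined to $b$, so this side pays under R2.

*Case 3.* When all corners and $uv,uw$ are open (weight $m$), $S_b(u)$ pays under R2 as in case 2. Symmetrically, $S_a(v)$ pays under R2 with weight $m$.

*Case 4.* Each of $uv,vw$ is a cut edge with weight $1-m$. When all corners and $uv,vw$ are open (weight $m$), $S_a(v)$ pays at least $\lambda$ under R1. When all corners and $uv,uw$ are open and $vw$ is closed (weight $mq$), $u$ is a cut vertex. Its side $S_a(u)$ contains $uw$ and an edge to $K_a$, and pays under R3 with $y=w$, $z=v$. Exchanging $u$ and $w$ gives a second such payment. The total is $\lambda m+(1-\lambda)mq=m(q+\lambda p)$.

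*Case 5.* When all corners and $uv,vw$ are open (weight $m$), $S_a(v)$ contains these two edges and an edge of the bridge. It pays under R2 with $z=w$.

*Case 6.* Suppose $u,w,uw$ are open and $v,uv$ are not both open (weight $1-m$). Then $w$ is a cut vertex, and $S_a(w)$ pays under R3 with $y=u$, $z=v$. Symmetrically, $S_b(w)$ pays under R3 with the same weight.

**Step 4: the inequalities.** In case 6, inequality (5) holds by the choice of $\lambda$. Substituting $\lambda=1-k\rho$ and $1/\mu=1+1/k$ shows that (1) and (2) are equivalent, respectively, to
$$
2k(1-m)\le m(q+\lambda p), \tag{6}
$$
$$
k(1+2m-3mp)\le(1+\lambda)mp .
$$
These are cases 4 and 1.

Case 2 follows from case 4. Indeed $sq\le1-m$, and $(1+\lambda+\lambda p)/2\ge q+\lambda p$ because $q(2-\lambda)\le 9/10$.

For the last two cases, note that $1-\rho p=q/(1-m)$ and $1-s\le\lambda$. Hence $\rho q\le\lambda(1-\rho p)$, that is, $\rho(q+\lambda p)\le\lambda$. Multiplying (6) by $\rho$ gives $2k(1-s)\le\lambda m$, which covers cases 3 and 5. QED.

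### B. Passing from sites to bonds

**Proposition 2.** For every $H$ and every pair of nonadjacent terminals,
$$
\tau(1,\,2/5)\ \ge\ \tau(0.5001,\,1).
$$

*Proof.* Consider a curve $s=m(p)/p$, and let $\mu=d\ln m/d\ln p$. Along it,
$$
\frac{d\tau}{d\ln p}=p\,\partial_p\tau-(1-\mu)\,s\,\partial_s\tau .
$$
Wherever Lemma 1 applies, $\tau$ cannot decrease as $p$ is lowered. We lower $p$ from 1 to $0.4$ along the three pieces in Table II.

**Table II.** The interpolation curve. The last two columns give rounded values at the two ends of each piece. Here $F$ is the left side of (1), evaluated on the third piece with $1/4$ in place of $\mu$.

| $p$ | $m(p)$ | $\mu$ | $m$ at the ends | $F$ at the ends |
|---|---|---|---|---|
| $1\to0.85$ | $0.5001\,p^{1/4}$ | $1/4$ | $0.5001,\ 0.480188$ | $0.0004,\ 0.0642$ |
| $0.85\to0.53$ | $0.4802\,(p/0.85)^{0.257}$ | $0.257$ | $0.4802,\ 0.425305$ | $0.0076,\ 0.0037$ |
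| $0.53\to0.4$ | $0.4+0.195\,(p-0.4)$ | $0.195\,p/m<1/4$ | $0.42535,\ 0.4$ | $0.0666,\ 0$ (exact) |

At each junction $m$ jumps upward at fixed $p$. This increases $s$, so it cannot decrease $\tau$. Along the whole curve, $s$ increases from $0.5001$ to 1.

On each piece, $p$ is a convex function of $m$, so $F$ is concave in $m$. It is nonnegative at both ends and hence throughout. This proves (1).

For (2), note that $D/m$ decreases in $m$ and $D/p$ decreases in $p$ in the range considered. So $2mp/D$ increases in both variables. On the first two pieces it is at least its value at $(m,p)=(0.425,0.53)$, which exceeds $0.264$.

On the third piece, (2) says that $g=2m^2-0.195D\ge0$. At $p=0.4$ we have $g=0.32-0.195\times1.64>0$. Moreover,
$$
\frac{dD}{dp}\le0.39+\frac{m^2}{1-m}<0.71<4m,
$$
so $dg/dp=0.195\,(4m-dD/dp)>0$. QED.

### C. Adding sites in the faces of the dual network

By a *plane triangulation* we mean a simple graph whose triangular faces cover the plane, with each bounded set meeting finitely many faces. Let $T$ be one, and let $G$ be its 3-coordinated dual.

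Form a new triangulation $G^+$ by placing a *hub* in each face of $G$ and joining it to all vertices of that face. "Vertex" will now mean a vertex of $G$, and "site" will mean a vertex or a hub. The six neighbors of a vertex form a ring in which vertices and hubs alternate.

Let $r_*$ be the unique root in $(0,1)$ of
$$
1-8r^3+6r^4=0,\qquad 0.6142<r_*<0.6143. \tag{7}
$$

**Proposition 3.** If site percolation on $G^+$ at density $1/2$ almost surely has no infinite cluster, then the same holds for site percolation on $G$ at density $r_*$.

*Proof.* Fix a vertex $o$, and a finite set $U\ni o$ of vertices whose complement $W$ in $G$ is connected. The triangles inside a large cycle of $T$ form such a set.

Declare $o$ and $W$ open. Open the other vertices with probability $r$ and the hubs with probability $h$. Let $\sigma(r,h)$ be the probability that $o$ is joined to $W$ in $G^+$. This event depends on finitely many sites. A random site is *pivotal* if changing its state changes the event; write $\pi(\cdot)$ for the probability of this.

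We use two observations.

(a) *If a vertex $y$ is pivotal, it has a neighboring hub $z$ that is also pivotal once $y$ is given the same state as $z$.*

Close $y$, and let $K_o,K_W$ be the open clusters of $o$ and $W$. Both meet the ring around $y$, and no site of one is adjacent to a site of the other. Going around the ring, we pass from one cluster to the other exactly twice, since four passages would need eight sites.

The ring therefore splits into four nonempty consecutive blocks. Two are the shortest stretches that contain the sites of one cluster and avoid the other, and two are the gaps between them. The ring has only three vertices, so some block is a single hub $z$.

If $z$ is a gap, it is adjacent to both clusters. It is then closed, and pivotal when $y$ is closed. Otherwise $z$ is the only ring site in $K_o$, or the only one in $K_W$. It is then open, and pivotal when $y$ is open.

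(b) *A pivotal hub has at most two pivotal neighbors in the same state as itself.*

If the hub is open, all open pivotal sites lie on a shortest open path from $o$ to $W$, and that path has no chords. If the hub is closed, each closed pivotal neighbor is adjacent to the hub and to the clusters of both $o$ and $W$. Three such neighbors would produce a $K_{3,3}$ minor, contradicting planarity.

Whether a site is pivotal is independent of its own state. So (a) gives
$$
\pi(y)\le\sum_{z\sim y}\left[\frac{\mathbb P(y,z\text{ open and pivotal})}{r}+\frac{\mathbb P(y,z\text{ closed and pivotal})}{1-r}\right].
$$
Summing over $y$, and using (b) and Russo's formula, we obtain
$$
\partial_r\sigma\le\left[\frac{2h}{r}+\frac{2(1-h)}{1-r}\right]\partial_h\sigma. \tag{8}
$$

The function
$$
h(r)=\frac{1-8r^3+6r^4}{12r^2(1-r)^2}
$$
satisfies $h'=-2h/r-2(1-h)/(1-r)$. It decreases from $1/2$ to 0 as $r$ goes from $1/2$ to $r_*$. By (8), $\sigma$ does not increase along this curve, so
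$$
\sigma(r_*,0)\le\sigma(\tfrac12,\tfrac12).
$$
As $U$ exhausts $G$, the right side tends to zero by hypothesis. The left side is at least the probability that $o$ lies in an infinite cluster of $G$ at density $r_*$. QED.

## III. RESULTS AND COMPARISON WITH RELATED LATTICES

### A. Bounds for the Voronoi and Delaunay networks

**Theorem 4.** Every plane triangulation with $p_c^{\rm site}\le1/2$ has $p_c^{\rm bond}\le2/5$.

*Proof.* Choose a vertex $a$ and a cycle strictly enclosing $a$ and its neighbors. Replace the exterior of the cycle by one vertex $b$ joined to the whole cycle.

Then $\tau(0.5001,1)\ge\theta$, where $\theta>0$ is the probability that $a$ lies in an infinite site cluster at density $0.5001$. By Proposition 2, in bond percolation at $2/5$, some neighbor of $a$ is joined to the cycle with probability at least $\theta$. Letting the cycle recede to infinity gives an infinite cluster with positive probability. QED.

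**Theorem 5.** For the Poisson networks, almost surely,
$$
p_c^{\rm site,Vor}\ge r_*>0.614,\qquad p_c^{\rm bond,Vor}\ge\frac35,\qquad p_c^{\rm bond,Del}\le\frac25. \tag{9}
$$

The third bound follows from Theorem 4 and $p_c^{\rm site,Del}=1/2$ [1]. The first follows from Proposition 3, whose hypothesis is verified in the Appendix.

The second would follow from the duality relation $p_c^{\rm bond,Vor}+p_c^{\rm bond,Del}=1$ used in [4]. We prove it without assuming that relation, by a reflection argument. A similar gluing of reflected copies appears in [13].

**Lemma 6.** Let $e,e'$ be vertex-disjoint boundary edges of a finite triangulated disc $\Delta$. Define two probabilities:

- $\alpha$ is the probability, in bond percolation at $2/5$, that $e$ and $e'$ are closed and are joined by a curve inside $\Delta$ avoiding all vertices and open edges.
- $\varphi$ is the probability, in site percolation at $0.5001$, that a path of closed vertices in $\Delta$ joins $e$ to $e'$.

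Then $\alpha^2\le\varphi$.

*Proof.* Glue two copies of $\Delta$ along $e$ and $e'$ to form an annulus. Join a new terminal $a$ to all vertices of one boundary cycle, and a new terminal $b$ to all vertices of the other. The result is a triangulation $H$ as in Section II A.

If both copies contain the stated curve, the two curves together separate $a$ from $b$. By the Harris inequality [12], $\alpha^2\le1-\tau(1,2/5)$.

In site percolation on a triangulated disc, either a closed path joins $e$ to $e'$, or an open path joins the other two boundary arcs. Applying this to one copy gives $1-\tau(0.5001,1)\le\varphi$. Proposition 2 completes the proof. QED.

*Proof of the second bound in (9).* Open each Delaunay edge with probability $2/5$, and declare its dual Voronoi edge open when it is closed. An infinite Voronoi cluster then gives an unbounded curve that avoids all Delaunay vertices and open Delaunay edges.

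Suppose this has positive probability. Then there is $\delta>0$ such that, for all large $n$, such a curve runs from $[-n,n]^2$ to the boundary of $[-4n,4n]^2$ with probability at least $4\delta$. By rotational symmetry, such a curve crosses $[-4n,4n]\times[n,4n]$ vertically with probability at least $\delta$.

Let $\mathcal G_n$ be the event that both of the following hold:

- Every Delaunay triangle meeting $[-6n,6n]^2$ has diameter at most $\sqrt n$.
- Any two generating points in $[-7n,7n]^2$ are at least $n^{-2}$ apart.

A violation of the first condition gives, through an empty circumdisc, an empty square among $O(n)$ fixed squares of area proportional to $n$. The expected number of pairs violating the second is $O(n^{-2})$. Thus $\mathbb P(\mathcal G_n)\to1$.

On $\mathcal G_n$, let $\Delta$ be the union of the triangles meeting $Q=(-5n,5n)\times(2n,3n)$, with holes filled. These triangles are connected through shared edges, so $\Delta$ is a triangulated disc. It lies within distance $\sqrt n$ of $Q$ and has $O(n^6)$ edges.

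The crossing curve starts and ends outside $\Delta$, and is in the interior of $\Delta$ whenever its height lies strictly between $2n$ and $3n$. Some piece of it therefore runs inside $\Delta$ between two boundary edges at distance at least $n-2\sqrt n\ge n/2$.

Let $\Phi$ be the conditional probability, given the generating points, that site percolation at $0.5001$ has a closed path of diameter at least $n/2$ in $\Delta$. Apply Lemma 6 to each pair of such boundary edges, and then the Cauchy–Schwarz inequality. For a constant $C$,
$$
\delta-o(1)\le Cn^{12}\,\big(\mathbb E[\mathbf 1_{\mathcal G_n}\Phi]\big)^{1/2}. \tag{10}
$$

Theorem 2 of [1] says that, when Voronoi polygons are colored independently with a probability below $1/2$, the colored component of a fixed location has diameter at least $\ell\ge1$ with probability at most $e^{-c\ell}$, for some $c>0$. We apply this to the closed polygons, which have density $0.4999$.

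On $\mathcal G_n$, the polygon of each vertex of $\Delta$ contains a point of the grid $\frac12n^{-2}\mathbb Z^2$ within distance 1 of $\Delta$. There are $O(n^6)$ such grid points. Hence $\mathbb E[\mathbf 1_{\mathcal G_n}\Phi]=O(n^6e^{-cn/2})$, which contradicts (10) for large $n$. So the Voronoi network almost surely has no infinite cluster at bond density $3/5$. QED.

The results are collected in Table III.

**Table III.** Bounds and numerical estimates for the Poisson networks.

| Threshold | Earlier bound | This work | Simulation [4] |
|---|---|---|---|
| Voronoi, site | $\ge0.5$ | $>0.614$ | $0.71410(2)$ |
| Voronoi, bond | $\ge0.5$ | $\ge0.6$ | $0.666931(5)$ |
| Delaunay, bond | $\le0.5$ | $\le0.4$ | $0.333069(5)$ |

### B. Comparison with related lattices

Sections II A–C do not use the Poisson distribution, so they apply to many other networks. Li [13] has proved the following for plane triangulations:

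- The site threshold is at most $1/2$ if the degrees are bounded and the isoperimetric dimension is at least two (Theorem A).
- The same holds if the minimum degree is at least six (Theorem D).
- There is no infinite cluster at density $1/2$ if simple random walk is recurrent (Theorem B).

Theorem 4 therefore gives $p_c^{\rm bond}\le2/5$ for the first two classes. The second is the class considered in [5].

For a doubly periodic triangulation $T$, both $T$ and $G^+$ have bounded degree and isoperimetric dimension two, and are recurrent. Theorem 4 and Proposition 3 thus apply. The proof of the second bound in (9) also carries over. One treats the four rectangles separately and uses subcritical exponential decay on periodic graphs [14]. Every doubly periodic plane triangulation $T$ and its dual $G$ therefore satisfy
$$
p_c^{\rm bond}(T)\le\frac25,\qquad p_c^{\rm bond}(G)\ge\frac35,\qquad p_c^{\rm site}(G)>0.614. \tag{11}
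$$

The best other route we know to a bound valid for all these lattices goes through the Ising model. On a periodic planar lattice of coordination number three, the critical coupling satisfies $\tanh\beta_c\ge1/\sqrt3$ [15,16]. The random-cluster comparison inequality [17] then gives $p_c^{\rm bond}(G)\ge1/\sqrt3\approx0.577$. The bounds (11) are stronger.

No bound valid for all these lattices can pass the honeycomb values, $0.6527\ldots$ for bonds and about $0.6970$ for sites (see the table in [4]). Our constants are within $0.053$ and $0.083$ of these limits.

Finally, bond percolation on a network is site percolation on its covering graph. The site threshold of the Voronoi covering graph discussed in [4] is therefore at least $3/5$.

## IV. CONCLUSIONS

We have proved explicit bounds for the three thresholds that Becker and Ziff estimated numerically. The site and bond thresholds of the Poisson Voronoi network are at least $0.614$ and $3/5$, and the bond threshold of the Delaunay triangulation is at most $2/5$. The same constants hold for all doubly periodic plane triangulations and their duals.

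The bounds are one-sided and do not refine the numerical estimates of [4]. Nor do they prove Wierman's conjecture, which would require replacing $2/5$ by $0.3473$, even for the Delaunay triangulation alone.

Both counting arguments examine only one triangle or one ring at a time, and neither uses the fact that the mean coordination number of the triangulation is six. Bringing in this fact seems the most promising way to improve the constants. Explicit upper bounds for the Voronoi thresholds are another natural problem.

## APPENDIX: Proof that the Voronoi network with hubs does not percolate at density 1/2

Theorem 1 of Glazman, Harel and Zelesko [18] implies that independent site percolation at density $1/2$ on a locally finite planar graph almost surely has either no infinite cluster or infinitely many. We exclude the second alternative for the Poisson graph $G^+$ by the argument of Burton and Keane [19].

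Place the hubs at the generating points and draw all edges as straight segments. These segments form a stationary process with finite mean length per unit area. The expected number meeting the boundary of a square of side $L$ is therefore $O(L)$.

Call a finite connected set of open sites a *fork* if removing it from its cluster leaves at least three infinite components. Suppose that infinitely many infinite clusters occur with positive probability. Given the graph, opening a finite connected set that meets three of them makes that set a fork. Hence, for some $\ell$, a square of side $\ell$ contains a fork with probability $\eta>0$.

Divide a square of side $n\ell$ into $n^2$ such squares, and choose one fork in each small square that has one. The chosen forks are disjoint, and contracting them turns each into a trifurcation point. By the counting lemma of [19], their number is at most the number of edges leaving the large square. Taking expectations gives $\eta n^2=O(n)$, a contradiction. QED.
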